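# Learning Biased Gaussian Halfspaces with Massart Noise near One Half

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the recovery of a halfspace with an unknown intercept from Gaussian covariates and noisy labels. The smaller class has probability at least $\gamma$, and each label is flipped with an arbitrary covariate-dependent probability of at most $(1-\beta)/2$. Diakonikolas, Kane, Kontonis, Tzamos and Zarifis (2022) determined the complexity of this problem for constant $\beta$. Their running time is quasi-polynomial in $1/\beta$, and they left the case of small $\beta$ open. We give an algorithm that reaches error $\varepsilon$ in time $d^{O(\log(1/\gamma))}\,\mathrm{poly}(1/\beta,1/\varepsilon)$, where the degree of the polynomial is an absolute constant. The first factor matches their statistical query lower bound. The algorithm is built on a sign-driven descent with geometrically decaying stepsizes, adapted from online quantile regression. This descent converges from a cold start once the origin lies near the true boundary. Our main technical result finds such an origin from the logarithmic gradient of a nonnegative function fitted to $O(\log(1/\gamma))$ orders of moments. The same result gives a polynomial-time learner under Tsybakov noise for halfspaces of any constant bias.

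## 1 Introduction

Let $X\in\mathbb R^d$ be a covariate vector and $Y\in\{-1,1\}$ a label, and write $f(x)=\mathbb E(Y\mid X=x)$. We assume that the Bayes classifier is a halfspace:
$$
f(x)\,\big(\langle w^*,x\rangle-b^*\big)\ge 0,\qquad \|w^*\|=1. \tag{1}
$$
This is the binary median regression model of Manski (1985). It arises when $Y$ is the sign of a latent response $\langle w^*,X\rangle-b^*+\xi$ and $\xi$ has conditional median zero. The magnitude of $f$ is not modelled. Massart noise requires only $|f|\ge\beta$, and Tsybakov noise requires only that $|f|$ is rarely small.

The homogeneous case $b^*=0$ is well developed. Following Awasthi et al. (2015), several algorithms handle Massart noise under log-concave covariates in time polynomial in $d$, $1/\beta$ and $1/\varepsilon$ (Diakonikolas et al., 2020a; Zhang et al., 2020; Zhang and Li, 2021). Diakonikolas et al. (2020c) obtained polynomial time under Tsybakov noise, and Li and Zhang (2023) improved the label complexity for part of the noise range.

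An intercept changes the problem. Appending a constant coordinate to $X$ destroys the distributional assumptions, and the difficulty is real. Diakonikolas et al. (2022) proved that under Gaussian covariates, statistical query (SQ) algorithms have complexity $d^{\Omega(\log(1/\gamma))}$, where $\gamma$ is the probability of the smaller class. They matched this bound for constant $\beta$. Their algorithm looks for a squared polynomial that reweights the data toward a misclassified region. The weight must suppress a signal of size one in order to expose a signal of size $\beta$, so its degree grows with $\log(1/\beta)$. At $\beta=1/d$, their bound is not polynomial even for constant $\gamma$. Their Remark 1.8 poses the complexity for small $\beta$ as an open problem.

Later work on intercepts concerns other goals or other noise. Diakonikolas et al. (2026) study testable learning with Massart noise. Zheng (2026) obtains a constant-factor approximation under adversarial noise, which does not identify the target. Mazumdar et al. (2026) treat more structured label noise, and they note that the polynomial-time Tsybakov results cover only homogeneous halfspaces. Two questions therefore remain. Must the exponent of $d$ grow as the labels become less informative? Can an intercept be learned in polynomial time under Tsybakov noise?

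Our starting point is the analysis of online quantile regression by Shen, Xia and Zhou (2024). They update with the sign of the residual and match the stepsize to the local growth of the risk. Where the growth is linear, the stepsize follows a geometrically shrinking bound on the error, which is verified by induction with a martingale inequality. The initialization then affects only a finite initial stretch. This idea transfers to (1), because at a covariate on the current boundary the observed label *is* the sign of the latent residual. Under Massart noise the resulting drift is linear in the error at every scale. However, the drift also contains a term proportional to the intercept, and convergence from a cold start requires that the intercept be $O(\beta)$. We remove this obstacle by finding a point of small norm near the unknown boundary and moving the origin there.

The contributions are as follows.

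1. Under Massart noise we obtain running time $d^{O(\log(1/\gamma))}\mathrm{poly}(1/\beta,1/\varepsilon)$. Together with known bounds, this determines the complexity for all small $\beta$ up to a polynomial, with the lower bounds holding in the SQ model.
2. The cost $d^{O(\log(1/\gamma))}\beta^{-O(1)}$ is paid once and does not depend on $\varepsilon$. Afterwards the error decays geometrically, using $\widetilde O(d\beta^{-2}\log(1/\varepsilon))$ further labels and $O(d)$ memory.
3. Under Tsybakov noise with fixed parameters we obtain running time $d^{O(\log(1/\gamma))}\mathrm{poly}(1/(\gamma\varepsilon))$.

Several ingredients have precedents. Geometric step decay for sharp objectives was studied by Davis et al. (2019), and perceptron updates in a shrinking band by Yan and Zhang (2017) and Zhang and Li (2021). Nonnegative reweightings as certificates come from Diakonikolas et al. (2020b) and Chen et al. (2020). Sign-matching polynomials and exponential tilts appear in Diakonikolas et al. (2022), and Gaussian localization by rejection sampling in Diakonikolas, Kane and Stewart (2018). Our alternative between a nonnegative model and a certificate is in the spirit of the dense model theorem (Reingold et al., 2008). Log-density gradients were used to find non-Gaussian directions by Sasaki et al. (2016). The new step is Theorem 2, which locates the boundary using polynomials whose degree does not depend on the noise level.

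Section 2 states the algorithm and the results. Sections 3 and 4 prove Theorems 2 and 1, and Section 5 discusses limitations. The supplement contains the remaining proofs.

## 2 Learning biased halfspaces via multi-phase descent

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For a unit vector $w$, put $h_{w,b}(x)=\operatorname{sign}(\langle w,x\rangle-b)$ and $h^*=h_{w^*,b^*}$, and define
$$
\operatorname{dist}(w,b)=\big\{\|w-w^*\|^2+(b-b^*)^2\big\}^{1/2}.
$$
The excess risk of a classifier $h$ is $\mathbb P(h\ne Y)-\mathbb P(h^*\ne Y)=\mathbb E[\,|f|\,\mathbb 1\{h\neq h^*\}]$. By Lemma 2, both $\mathbb P(h_{w,b}\ne h^*)$ and the excess risk of $h_{w,b}$ are at most $\operatorname{dist}(w,b)$. Norms $\|\cdot\|_{L^p}$ refer to the standard Gaussian measure. The letters $c,C$ denote absolute constants that may change between appearances. Running times count operations on real numbers.

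**Assumption 1** (*Covariates and bias*). $X\sim N(0,I_d)$ with $d\ge2$, and $\Phi(-|b^*|)\ge\gamma$ for a known $\gamma\in(0,1/2]$.

Set $t=\lceil\sqrt{2\log(1/\gamma)}\,\rceil$, so that $|b^*|\le t$ and $t^2\le C\log(1/\gamma)$.

**Assumption 2** (*Label noise*). Condition (1) holds, together with one of the following, whose parameters are known.

- (a) Massart noise: $|f|\ge\beta$, where $\beta\in(0,1]$.
- (b) Tsybakov noise: $\mathbb P(|f(X)|\le 2r)\le Ar^{\alpha/(1-\alpha)}$ for $0<r\le1/2$, where $A\ge1$ and $\alpha\in(0,1)$.
- (c) $\mathbb P(|f(X)|\ge s)\ge0.9$, where $s\in(0,1]$.

Condition (a) implies (c) with $s=\beta$. Condition (b) implies (c) with $s=(10A)^{-(1-\alpha)/\alpha}$.

*Sign descent.* The inputs are a starting point $(w_0,b_0)$ with $\|w_0\|=1$, and numbers $B,D_0>0$ and $\ell\ge1$. For a small absolute constant $c_0$, let
$$
\rho=\frac{c_0\beta}{d+\ell},\qquad D_j=(1-\rho\beta/10)^{j/2}D_0,\qquad \eta_j=\rho D_j .
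$$
At step $j$, read covariates until one satisfies $|\langle w_j,X\rangle-b_j|\le\beta D_j/40$. Abort if this takes more than $C_1\ell/(\gamma\beta D_j)$ draws, where $C_1$ is a large absolute constant. Request the label $Y$, put $Z=X-\langle w_j,X\rangle w_j$, and update
$$
w_{j+1}=\frac{w_j+\eta_jYZ}{\|w_j+\eta_jYZ\|},\qquad b_{j+1}=\operatorname{clip}_B(b_j-\eta_jY), \tag{2}
$$
where $\operatorname{clip}_B$ is the projection onto $[-B,B]$.

### 2.1 Massart Noise

The first result describes where the descent works.

**Proposition 1.** *Under Assumptions 1 and 2(a), suppose that*
$$
|b_0|,|b^*|\le B,\qquad D_0\le1.6,\qquad BD_0\le\beta/20,\qquad \operatorname{dist}(w_0,b_0)\le0.9D_0 .
$$
*For every $J$, with probability at least $1-3Je^{-\ell}$, the first $J$ steps do not abort and $\operatorname{dist}(w_j,b_j)\le D_j$ for all $j\le J$.*

The condition $BD_0\le\beta/20$ can be met in two ways. A cold start is allowed when the intercept is small, and a large intercept is allowed when the start is warm. The full algorithm uses both. Phase one finds candidate origins near the boundary. Phase two runs the descent from a cold start around each candidate and selects a warm start. Phase three runs the descent in the original coordinates.

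**Theorem 1.** *Under Assumptions 1 and 2(a), let $\varepsilon,\delta\in(0,1/2)$ and $\ell=C\log\{d\log(1/\varepsilon)/(\beta\delta)\}$. With probability at least $1-\delta$, the algorithm behaves as follows.*

1. *Phases one and two use at most $d^{C\log(1/\gamma)}\beta^{-C}\log^2(1/\delta)$ observations and operations. They return $(w_0,b_0)$ with $\operatorname{dist}(w_0,b_0)\le0.9D_0$, where $D_0=\beta/(20t)$.*
2. *In phase three, $\operatorname{dist}(w_j,b_j)\le D_j$ at every step, and error $\varepsilon$ is reached after*
$$
O\Big(\frac{d+\ell}{\beta^2}\log\frac1\varepsilon\Big)\ \text{labels}\qquad\text{and}\qquad O\Big(\frac{\ell(d+\ell)}{\gamma\beta^3\varepsilon}\Big)\ \text{covariate vectors}.
$$
*This phase stores $O(d)$ numbers and uses $O(d)$ operations per covariate vector.*

For constant $\gamma$ the running time is polynomial in $d$, $1/\beta$ and $1/\varepsilon$. At $\beta=1/d$, the example singled out by Diakonikolas et al. (2022), it is $d^{O(\log(1/\gamma))}\mathrm{poly}(1/\varepsilon)$, the same as for constant $\beta$.

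To assess optimality, we quote three results of that paper for learning with excess risk $\varepsilon$ under Gaussian covariates. Theorem numbers refer to its arXiv version.

- **(U)** Under (1) alone, $N=d^{O(\log(1/\varepsilon))}$ observations and time $2^{\mathrm{poly}(1/\varepsilon)}\mathrm{poly}(N,d)$ suffice (Theorem 1.9).
- **(L1)** For Massart noise with a constant $\beta_0>0$ and $\varepsilon<\gamma$, an SQ learner needs tolerance $d^{-\Omega(\log(1/\gamma))}$ or $2^{d^{\Omega(1)}}$ queries (Theorem 1.7).
- **(L2)** Under (1) alone with $b^*=0$, an SQ learner needs tolerance $d^{-\Omega(\log(1/\varepsilon))}$ or $2^{d^{\Omega(1)}}$ queries (Theorem 1.10).

**Corollary 1.** *Let $0<\beta\le\beta_0$ and $\varepsilon<\gamma$, and set*
$$
Q=\min\big\{d^{\log(1/\gamma)}/\beta,\ d^{\log(1/\varepsilon)}\big\}.
$$
*Excess risk $\varepsilon$ is attainable from $Q^{O(1)}\mathrm{poly}(1/\varepsilon)$ observations. The time is polynomial in this number, times $2^{\mathrm{poly}(1/\varepsilon)}$ if the second term is the minimum. Conversely, in the dimensions where (L1) and (L2) apply, every SQ learner needs tolerance $O(Q^{-c})$ or $2^{d^{\Omega(1)}}$ queries.*

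### 2.2 Locating the Boundary

Moving the origin to $x_0$ by rejection sampling multiplies the sample size by about $e^{\|x_0\|^2}$. The new origin must therefore have squared norm of logarithmic order.

**Theorem 2.** *Under Assumptions 1 and 2(c), let $\iota\in(0,1)$. There is an algorithm that uses at most $d^{C\log(1/\gamma)}(s\iota)^{-C}$ observations and operations and returns a list of points. Every point has norm at most $R$, where $R^2\le C\log\{1/(\gamma s)\}$ and $R$ does not depend on $\iota$. With probability at least $0.9$, some point $x_0$ in the list satisfies*
$$
|\langle w^*,x_0\rangle-b^*|\le\iota .
$$

To see the idea, take $b^*\ge0$ and try to fit a nonnegative function $g$ that has the same low-degree moments as $-f$. If the fit succeeds, these moments force a smoothed version of $g$ to fall steeply in the direction $w^*$ on a set of non-negligible probability. Its negative logarithmic gradient there is a short vector on the far side of the boundary. If the fit fails, the failure yields a reweighting under which the mean label is positive. A suitable signed centroid then lies on the far side.

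### 2.3 Tsybakov Noise

Theorem 2 needs only a lower bound on $|f|$ over most of the space, so it also applies under Tsybakov noise.

**Theorem 3.** *Under Assumptions 1 and 2(b), let $\varepsilon,\delta\in(0,1/2)$. There is an algorithm that uses*
$$
d^{O(\log(1/\gamma))}\,\{A/(\gamma\varepsilon)\}^{O(1/\alpha^3)}\log^2(1/\delta)
$$
*observations and operations. With probability at least $1-\delta$, it returns a halfspace $h$ with $\mathbb P(h\ne h^*)\le\varepsilon$.*

For fixed $A,\alpha,\gamma$ this is polynomial time. We know of no earlier polynomial bound that allows an intercept under Tsybakov noise.

## 3 Proof of Theorem 2

We run the procedure below for both $Y$ and $-Y$ and merge the lists, so we may assume $0\le b^*\le t$. Write $z=\langle w^*,X\rangle$ and set
$$
k=1024t^2+1,\qquad \tau=\frac{s\,e^{-k}}{120},\qquad \lambda=\frac{\tau^2}{4},\qquad R_0=2\sqrt{\log(200/\tau)},\qquad R=5R_0 .
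$$
It suffices to produce a list of vectors of norm at most $R$ that contains some $v$ with
$$
\langle w^*,v\rangle\ge b^*-\iota. \tag{3}
$$
Indeed, we then replace each listed $v$ by a grid of spacing at most $\iota$ on the segment $[0,v]$, including its endpoints. Since $\langle w^*,0\rangle\le b^*$, one grid point has the required property.

**Moment Fitting.** Let $\psi(x)\in\mathbb R^N$ list the orthonormal Hermite polynomials of total degree at most $k$, so $N\le(d+1)^k$. Put $P_a=\langle a,\psi\rangle$ and $\sigma(y)=1/(1+e^{-y})$. Let $a^*$ minimize the $\lambda$-strongly convex function
$$
\mathcal L(a)=\mathbb E\big[\log(1+e^{P_a(X)})+YP_a(X)\big]+\frac\lambda2\|a\|^2 .
$$
Its first-order condition is
$$
\mathbb E\big[\{\sigma(P_{a^*})+f\}\psi\big]=-\lambda a^*. \tag{4}
$$

We approximate $a^*$ by stochastic gradient descent with the usual stepsize $1/(\lambda j)$. Start at $a_1=0$ and use a fresh observation at each step:
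$$
a_{j+1}=a_j-\frac{\zeta_j+\lambda a_j}{\lambda j},\qquad \zeta_j=\{\sigma(P_{a_j}(X_j))+Y_j\}\psi(X_j).
$$
We have $\mathbb E\|\zeta_j\|^2\le4N$, and $-\lambda a_{j+1}$ is the average of $\zeta_1,\dots,\zeta_j$. Hence $\mathbb E\|\zeta_j+\lambda a_j\|^2\le16N$. By strong convexity, $E_j=\mathbb E\|a_j-a^*\|^2$ satisfies
$$
E_{j+1}\le(1-2/j)E_j+16N/(\lambda j)^2 .
$$
Induction gives $E_j\le32N/(\lambda^2j)$ for $j\ge2$. After $\lceil3200N/(\lambda\tau)^2\rceil$ steps, Markov's inequality shows that the iterate $\hat a$ satisfies
$$
\|\hat a-a^*\|\le\tau \tag{5}
$$
with probability at least $0.99$. We condition on such an $\hat a$. The algorithm runs both constructions below and keeps every resulting vector of norm at most $R$. It need not know which case holds.

**First Case Analysis: $\lambda\|a^*\|\le\tau$.** Define the explicit function $g=\sigma(P_{\hat a})+\tau$, which takes values in $[\tau,2]$. The map $\sigma$ is $1/4$-Lipschitz and $\|\mathbb E\psi\|=1$. So (4), (5) and Bessel's inequality give
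$$
\big\|\mathbb E[(g+f)\psi]\big\|\le3\tau. \tag{6}
$$
With $Z\sim N(0,I_d)$, define
$$
G(y)=\mathbb E\,g\Big(\frac{y+Z}{\sqrt2}\Big),\qquad v(y)=-\nabla\log G(y)=-\frac{1}{G(y)}\,\mathbb E\Big[g\Big(\frac{y+Z}{\sqrt2}\Big)Z\Big].
$$
For a unit vector $e$ and $\mu>0$, apply Jensen's inequality under the probability weights $g/G(y)$. This gives $\exp\{\mu\langle e,v(y)\rangle\}\le(2/\tau)e^{\mu^2/2}$. Optimizing over $\mu$ and $e$ shows that
$$
\|v(y)\|\le\sqrt{2\log(2/\tau)}\le R_0\qquad\text{for all }y. \tag{7}
$$

We now show that $v(X)$ lies beyond the boundary with non-negligible probability. Take $u,\kappa,\widetilde S,S$ from Lemma 1. By part (i) of that lemma and (1), we have $-f(X)S(z)=|f(X)|\,|S(z)|$. The event
$$
\{z\ge0,\ |z-b^*|\ge1/4,\ |f(X)|\ge s\}
$$
has probability at least $0.5-0.2-0.1=0.2$, and $|S(z)|\ge1/4$ on it. Thus $\mathbb E[-fS(z)]\ge s/20$. The polynomial $S(\langle w^*,\cdot\rangle)$ has degree at most $k$ and $L^2$ norm at most $e^k$. By (6),
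$$
\mathbb E[g(X)S(z)]\ge\frac{s}{20}-3\tau e^k=\frac{s}{40}. \tag{8}
$$

The pair $(X,(X+Z)/\sqrt2)$ is exchangeable, so $\mathbb E[g(X)S(z)]=\mathbb E[G(X)\widetilde S(z)]$. Gaussian integration by parts in the direction $w^*$ gives
$$
\mathbb E\big[G(X)\{u'(z)-zu(z)\}\big]=\mathbb E\big[G(X)u(z)\langle w^*,v(X)\rangle\big].
$$
Consequently,
$$
\mathbb E[g(X)S(z)]=\mathbb E\Big[G(X)\,u(z)\big\{\sqrt2\,\langle w^*,v(X)\rangle-\kappa\big\}\Big]. \tag{9}
$$
Since $u\ge0$ and $\kappa\ge3t$, the integrand is nonpositive when $\langle w^*,v(X)\rangle\le2t$. Let $p$ be the probability of the complementary event. By (7) and the Cauchy–Schwarz inequality, (9) is at most $2\sqrt2R_0e^k\sqrt p$. Comparing with (8) yields
$$
p\ge(\tau/R_0)^2 .
$$

The algorithm draws $\lceil5(R_0/\tau)^2\rceil$ independent points $y\sim N(0,I_d)$. With probability at least $1-e^{-5}$, one of them has $\langle w^*,v(y)\rangle>2t$. For each point it estimates $(G(y),\nabla G(y))$ by Monte Carlo, which needs no labels. By Chebyshev's inequality, $O(dR_0^2/\tau^2)$ draws give error at most $\tau/(4R_0)$ with probability $0.99$. Since $G\ge\tau$, (7) shows that the resulting estimate $\hat v$ is within distance one of $v(y)$. For the successful point, $\|\hat v\|\le R$ and $\langle w^*,\hat v\rangle\ge2t-1\ge b^*$. This proves (3) in the first case.

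**Second Case Analysis: $\lambda\|a^*\|>\tau$.** Here $\|a^*\|>4/\tau$. Write $P=P_{a^*}$ and $P_\pm=\max\{\pm P,0\}$. Pointwise,
$$
\log(1+e^P)+fP\ge(1+f)P_+-fP_-\ge-fP_- .
$$
Since $\mathcal L(a^*)\le\mathcal L(0)=\log2$, it follows that
$$
\mathbb E[fP_-]\ge\frac\lambda2\|a^*\|^2-\log2\ge\frac\tau4\|a^*\| .
$$
Define $T_0=(P_{\hat a})_-/\|\hat a\|$. By (5) and $\|a^*\|\ge24$,
$$
T_0\ge0,\qquad\|T_0\|_{L^2}\le1,\qquad\mathbb E[fT_0]\ge\tau/5 .
$$

For a weight $T_j\ge0$, write $m_j=\mathbb E[fT_j]$ and $\mu_j=\mathbb E[fT_jX]$. Condition (1) implies
$$
\langle w^*,\mu_j\rangle\ge b^*m_j. \tag{10}
$$
The centroid $\mu_j/m_j$ is therefore on the correct side when $m_j>0$. It may be long, because $f$ has both signs. The following iteration shortens it.

Run at most $J=\lceil\log_2(5/\tau)\rceil+1$ rounds. In round $j$, estimate $(m_j,\mu_j)$ by the average $(\hat m_j,\hat\mu_j)$ of $YT_j(X)(1,X)$ over a fresh batch. If $\|\hat\mu_j\|\le5R_0\hat m_j$, output $\hat\mu_j/\hat m_j$ and stop. Otherwise set $e_j=\hat\mu_j/\|\hat\mu_j\|$ and
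$$
T_{j+1}(x)=T_j(x)\cdot\frac12\Big(1+\frac{\operatorname{clip}_{R_0}\langle e_j,x\rangle}{R_0}\Big).
$$
The construction is abandoned if a denominator vanishes, which does not happen on the events considered here.

All weights satisfy $0\le T_j\le T_0$. Gaussian hypercontractivity gives $\|T_0\|_{L^4}^2\le3^k$, so $\mathbb E\|YT_j(1,X)\|^2\le3^k(d+2)$. Put $\omega=\tau\iota/(100t)$. With batches of size $\lceil100J\,3^k(d+2)/\omega^2\rceil$, all estimation errors are at most $\omega$ with probability at least $0.99$. We work on this event.

Suppose $m_j\ge\tau/5$, so that $\omega\le m_j/20$. The clipping error satisfies
$$
\big|\mathbb E\big[fT_j\{\langle e_j,X\rangle-\operatorname{clip}_{R_0}\langle e_j,X\rangle\}\big]\big|\le\|T_j\|_{L^2}\,e^{-R_0^2/4}\le\frac{\tau}{200}\le\frac{m_j}{40}.
$$
If round $j$ does not stop, then
$$
2m_{j+1}\ge m_j+\frac{\|\hat\mu_j\|-\omega-m_j/40}{R_0}\ge m_j+5(0.95m_j)-0.075m_j\ge4m_j .
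$$
Thus $m_j$ doubles in each round that does not stop. Since $m_j\le\|T_j\|_{L^2}\le1$, the iteration stops within $J$ rounds, at some $j$ with $m_j\ge\tau/5$. The output $v=\hat\mu_j/\hat m_j$ has norm at most $R$, and (10) gives
$$
\langle w^*,v\rangle-b^*\ge-\frac{(1+t)\omega}{0.95m_j}\ge-\iota .
$$
This proves (3) in the second case.

In either case the total failure probability is below $0.1$. All sample sizes, list sizes and operation counts are polynomial in $N,3^k,1/\tau$ and $1/\iota$. Finally, $R^2=100\log(200/\tau)\le C\log\{1/(\gamma s)\}$. ∎

## 4 Proof of Theorem 1

We first prove Proposition 1, following the induction used in the first phase of Theorem 1 of Shen et al. (2024).

**Descent Analysis.** Ignore the abort rule for the moment. Write $\Delta_j=\operatorname{dist}(w_j,b_j)$, $U_j=\Delta_j^2/D_j^2$ and $q=\rho\beta$. Given the past, the vector $Z$ at step $j$ has law $N(0,I-w_jw_j^\top)$, because acceptance depends only on $\langle w_j,X\rangle$. Since $Z\perp w_j$, the normalization in (2) is a projection onto the unit ball. Both projections in (2) are nonexpansive and fix the target, so
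$$
\Delta_{j+1}^2\le\Delta_j^2-2\eta_jY\Xi_j+\eta_j^2(\|Z\|^2+1),\qquad \Xi_j=\langle w^*,Z\rangle+b_j-b^*. \tag{11}
$$

Suppose $U_j\le1$, and let $\theta$ be the angle between $w_j$ and $w^*$. Given the past, $\Xi_j\sim N(b_j-b^*,\sin^2\theta)$. Since $\|w_j-w^*\|\le1.6$, we have $\sin\theta\ge0.6\|w_j-w^*\|$. Writing $\mathbb E_j$ for expectation given the past, we obtain
$$
\mathbb E_j|\Xi_j|\ge\max\big\{|b_j-b^*|,\ 0.47\|w_j-w^*\|\big\}\ge0.4\Delta_j .
$$
Next,
$$
\Xi_j-(\langle w^*,X\rangle-b^*)=b_j(1-\cos\theta)-\cos\theta\,(\langle w_j,X\rangle-b_j).
$$
The right side has absolute value at most $r_j=B\Delta_j^2/2+\beta D_j/40$. Assumption 2(a) therefore gives $f(X)\Xi_j\ge\beta|\Xi_j|-2r_j$. Using $B\Delta_j\le\beta/20$ and $\Delta_j/D_j\ge U_j$, we get
$$
\mathbb E_j[Y\Xi_j]\ge0.35\beta\Delta_j-0.05\beta D_j\ge\beta D_j(0.35U_j-0.05). \tag{12}
$$

Define
$$
M_j=D_j^{-1}\big(\mathbb E_j[Y\Xi_j]-Y\Xi_j\big)\,\mathbb 1\{U_0,\dots,U_j\le1\}.
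$$
These are martingale differences. They are conditionally sub-Gaussian with an absolute constant, because $|Y\Xi_j|=|\Xi_j|$.

The chi-square tail bound gives $\|Z\|^2\le5(d+\ell)$ except with probability $e^{-\ell}$. On that event $\rho^2(\|Z\|^2+1)\le q/10$, provided $c_0\le1/60$. As long as $U_0,\dots,U_j\le1$, (11) and (12) yield
$$
(1-q/10)U_{j+1}\le(1-0.7q)U_j+0.2q+2\rho M_j .
$$
Put $\rho'=\rho/(1-q/10)$. Then $U_{j+1}\le(1-0.6q)U_j+0.24q+2\rho'M_j$. Since $U_0\le0.81$, iterating gives
$$
U_{j+1}\le0.81+2\rho'\sum_{i=0}^j(1-0.6q)^{j-i}M_i .
$$
The last term is sub-Gaussian with variance proxy at most $C\rho^2/q=Cc_0/(d+\ell)$. For small $c_0$, it exceeds $0.19$ with probability at most $e^{-\ell}$. A union bound and induction give $U_j\le1$ for all $j\le J$, except with probability $2Je^{-\ell}$.

When $U_j\le1$, the band at step $j$ lies within $|\langle w_j,x\rangle|\le|b^*|+2D_0$. Since $D_0|b^*|\le1/20$ and $D_0\le1.6$, its probability is at least $c\beta D_j\varphi(b^*)\ge c\beta D_j\gamma$. For large $C_1$, each step aborts with probability at most $e^{-\ell}$. This proves Proposition 1.

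Reaching $D_J\le\varepsilon$ takes $J=O(q^{-1}\log(1/\varepsilon))$ steps. The abort thresholds form a geometric series with sum $O(\ell/(q\gamma\beta\varepsilon))$. These are the two counts in Theorem 1, and the stated $\ell$ makes $3Je^{-\ell}\le\delta/3$.

**First Phase Analysis.** Apply Theorem 2 with $s=\beta$ and $\iota=\beta/50$. With probability at least $0.9$, the list contains a point $x_0$ within distance $\iota$ of the boundary. Every listed point satisfies $e^{\|x_0\|^2}\le e^{R^2}\le(\gamma\beta)^{-C}$.

**Second Phase Analysis.** Put $\varepsilon_1=\beta^3\varphi(t)^2/(6000t^2)$, which is at least $(\gamma\beta)^C$. For each listed point, recenter the data as in Lemma 3. Run the descent twice, from the two opposite starts $w_0=\pm(1,0,\dots,0)$. Use $b_0=0$, $B=\beta/32$, $D_0=1.6$, and the value $1/4$ in place of $\gamma$. The target accuracy is $\varepsilon_1/(CR)$, and $\ell$ is chosen so that the failure probability is at most $0.1$.

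For the correct $x_0$, the recentered intercept has magnitude at most $\sqrt2\iota\le B$. One of the two starts is within $(2+B^2)^{1/2}\le0.9D_0$ of the recentered target, so Proposition 1 applies. Map every output back to the original coordinates and clip its intercept to $[-t,t]$. By Lemma 3, the successful run gives a candidate with $\operatorname{dist}\le\varepsilon_1$.

We cap the raw observations in each run at $10\sqrt2e^{R^2}$ times the maximum number of covariates the descent may read. By Markov's inequality, this adds at most $0.1$ to the failure probability. So the two phases succeed with probability at least $0.7$. After $\lceil\log(3/\delta)\rceil$ independent repetitions, the pooled list $\mathcal C$ contains a candidate with $\operatorname{dist}\le\varepsilon_1$, except with probability $\delta/3$.

Select the candidate with the fewest mistakes on $O(\varepsilon_1^{-2}\log(|\mathcal C|/\delta))$ fresh observations. By Hoeffding's inequality and Lemma 2, its excess risk is at most $3\varepsilon_1$, except with probability $\delta/3$. It then disagrees with $h^*$ with probability at most $3\varepsilon_1/\beta$. Lemma 2 gives
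$$
\operatorname{dist}\le\frac{2\sqrt{3\varepsilon_1/\beta}}{\varphi(t)}\le0.9\cdot\frac{\beta}{20t}.
$$
The total cost of the two phases is within the bound in part 1.

**Third Phase Analysis.** Start the descent at the selected candidate, in the original coordinates, with $B=t$ and $D_0=\beta/(20t)$. The conditions of Proposition 1 hold, and part 2 follows from the counts above. ∎

## 5 Discussions

The exponent of $d$ needed to learn a biased Gaussian halfspace depends on the bias and not on the Massart noise level. Weak labels cost only a fixed polynomial in $1/\beta$. As in online quantile regression, the cost of a poor start is confined to an initial stage.

The results have limitations. The constants in the exponents are large, and we have not optimized them or run experiments. The matching lower bounds hold only for SQ algorithms, and the algorithm needs lower bounds on $\gamma$ and $\beta$ as input. Gaussianity is used in the integration by parts behind (9) and in the recentering. We do not know whether Theorem 2 extends to general log-concave covariates.

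---

# Supplementary Material

## A Proof of Remaining Results

### A.1 Proof of Theorem 3

We use Theorem 1.5 of Diakonikolas et al. (2020c). It applies to a homogeneous target under isotropic log-concave covariates and Tsybakov noise with parameters $(A',\alpha)$. From $N_0=\mathrm{poly}(d)\,O(A'/\varepsilon')^{O(1/\alpha^2)}$ observations and in time $\mathrm{poly}(N_0,d)$, it returns a homogeneous halfspace that disagrees with the target with probability at most $\varepsilon'$. It succeeds with high probability, which we take to be at least $0.9$.

Let $s=(10A)^{-(1-\alpha)/\alpha}$, and let $R$ be the radius in Theorem 2. Set
$$
\varepsilon_1=\tfrac13\{\varepsilon/(2A)\}^{1/\alpha},\qquad \varepsilon'=\frac{\varepsilon_1}{CR},\qquad A'=\sqrt2e^{R^2}A,\qquad \iota=\min\Big\{\varepsilon',\frac1{100N_0}\Big\}.
$$
These choices are not circular, because $R$ does not depend on $\iota$. Apply Theorem 2, recenter at each listed point, and run the homogeneous learner.

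Consider the correct point. By Lemma 3, the recentered regression function $\tilde f$ satisfies the Tsybakov condition with constant $A'$, and the recentered target $(\tilde w,\tilde b)$ has $|\tilde b|\le\sqrt2\iota$. The function $|\tilde f(x)|\operatorname{sign}\langle\tilde w,x\rangle$ defines a homogeneous Tsybakov instance. It differs from $\tilde f$ only on a slab of probability at most $\sqrt2\iota$. The two laws of $N_0$ observations are thus within total variation distance $0.02$.

With probability at least $0.88$, the learner therefore returns a direction at angle at most $\pi\varepsilon'$ from $\tilde w$. By Lemma 3, this gives a candidate with $\operatorname{dist}\le\varepsilon_1$. Cap the running times, repeat and select as in Section 4. The selected halfspace $h$ has excess risk at most $3\varepsilon_1$ with probability at least $1-\delta$.

Let $p=\mathbb P(h\neq h^*)$. Assumption 2(b) shows that $|f|>\{p/(2A)\}^{(1-\alpha)/\alpha}$ outside a set of probability $p/2$. Hence the excess risk of $h$ is at least $\{p/(2A)\}^{1/\alpha}$, and so $p\le\varepsilon$. Finally, $A'/\varepsilon'\le\{A/(\gamma\varepsilon)\}^{O(1/\alpha)}$, which gives the stated cost. ∎

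### A.2 Proof of Corollary 1

The upper bound is the better of Theorem 1 and (U).

For the lower bound, consider an SQ learner with tolerance $\vartheta$ that makes fewer queries than the thresholds in (L1) and (L2). Every $\beta_0$-Massart instance is also $\beta$-Massart, so (L1) gives $\vartheta\le d^{-\Omega(\log(1/\gamma))}$.

Now let $f^\circ$ be any homogeneous instance satisfying (1), and put $f=(1-\beta)f^\circ+\beta h^*$. Then $f$ is $\beta$-Massart, $|f|\ge|f^\circ|$ and $|f-f^\circ|\le\beta$. If $\vartheta\ge2\beta$, an oracle for $f^\circ$ with tolerance $\vartheta/2$ is a valid oracle for $f$. The excess risk under $f^\circ$ is at most the excess risk under $f$. Hence (L2) gives
$$
\vartheta\le2\max\{\beta,\,d^{-\Omega(\log(1/\varepsilon))}\}.
$$
The geometric mean of the two bounds on $\vartheta$ is $O(Q^{-c})$. ∎

## B Technical Lemmas

If $u$ were a suitable exponential, the function $S$ below would be a positive multiple of $b^*-z$. Approximating that exponential to accuracy $s$ would make the degree depend on $s$. The next lemma gives a polynomial with exactly the required signs.

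**Lemma 1.** *Let $t\ge1$ be an integer, $b^*\in[0,t]$, $n=1024t^2$ and $\zeta\sim N(0,1)$. There are a polynomial $u\ge0$ of degree $n$ and a number $\kappa\ge3t$ such that*
$$
\widetilde S(z)=\sqrt2\{u'(z)-zu(z)\}-\kappa u(z),\qquad S(z)=\mathbb E\,\widetilde S\Big(\frac{z+\zeta}{\sqrt2}\Big)
$$
*satisfy the following.*

- *(i) $S(z)$ has the sign of $b^*-z$ for all $z$, and $|S(z)|\ge|z-b^*|$ for $z\ge0$.*
- *(ii) $\|u\|_{L^2}\le e^n$ and $\|S\|_{L^2}\le e^n$.*

*Proof.* Put $\nu=\sqrt n=32t$ and $M_j(x)=\mathbb E(x+\zeta)^j$. Define
$$
u(z)=\Big(1+\frac{\sqrt2z}{6\nu}\Big)^n,\qquad r(z)=\mathbb E\,u\Big(\frac{z+\zeta}{\sqrt2}\Big)=\frac{M_n(z+6\nu)}{(6\nu)^n}.
$$
Integration by parts in $\zeta$ gives $S=r'-zr-\kappa r$. Writing $\Lambda=M_n'/M_n$, this becomes
$$
S(z)=r(z)\{H(z)-\kappa\},\qquad H(z)=\Lambda(z+6\nu)-z .
$$
We choose $\kappa=H(b^*)$.

The Hermite polynomial $He_n(x)=\mathbb E(x+i\zeta)^n$ has real zeros $\pm\omega_1,\dots,\pm\omega_{n/2}$ with $0<\omega_j\le2\nu$. The upper bound holds because the zeros are the eigenvalues of a tridiagonal matrix with zero diagonal and off-diagonal entries $\sqrt1,\dots,\sqrt{n-1}$. Hence $M_n(x)=\prod_j(x^2+\omega_j^2)$ and
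$$
\Lambda(x)=\sum_{j=1}^{n/2}\frac{2x}{x^2+\omega_j^2}.
$$
It follows that $\Lambda$ is decreasing on $[2\nu,\infty)$ and that $nx/(x^2+4n)\le\Lambda(x)\le n/x$ for $x>0$. Since $b^*+6\nu\in[6\nu,7\nu]$, we obtain
$$
3t=\nu/8-t\le\kappa\le\nu/6 .
$$

We also need a global bound on $\Lambda$. The identity $M_n=xM_{n-1}+(n-1)M_{n-2}$ and the inequality $xM_{n-1}(x)\ge0$ give $M_{n-2}\le M_n/(n-1)$. The Cauchy–Schwarz inequality gives $M_{n-1}^2\le M_nM_{n-2}$. Since $M_n'=nM_{n-1}$, we conclude that $|\Lambda|\le n/\sqrt{n-1}\le2\nu$.

For $z<-4\nu$ we therefore have $H(z)\ge2\nu>\kappa$. On $[-4\nu,\infty)$ we have $H'\le-1$ and $H(b^*)=\kappa$. Moreover, $r>0$ everywhere, and $r\ge1$ on $[0,\infty)$ by Jensen's inequality. This proves (i).

For (ii), $u(z)^2\le\exp(\sqrt2\nu|z|/3)$, so $\|u\|_{L^2}^2\le2e^{n/9}$. Jensen's inequality gives $\|r\|_{L^2}\le\|u\|_{L^2}$. The operator $z-\mathrm d/\mathrm dz$ sends the $j$-th orthonormal Hermite polynomial to $\sqrt{j+1}$ times the next one. Hence $\|S\|_{L^2}\le(\sqrt{n+1}+\kappa)\|u\|_{L^2}\le e^n$. ∎

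**Lemma 2.** *Let $p=\mathbb P(h_{w,b}\neq h^*)$. Then $p\le\operatorname{dist}(w,b)$. If $|b|,|b^*|\le t$, then also $\operatorname{dist}(w,b)\le2\sqrt p/\varphi(t)$.*

*Proof.* Changing the intercept alters the classifier on a set of probability at most $\varphi(0)|b-b^*|$. Now rotate the normal by an angle $\theta$ at a fixed intercept. On each circle about the origin in the plane of rotation, the classifier changes on a fraction at most $\theta/\pi\le\|w-w^*\|/2$. Adding the two bounds proves the first claim.

For the second claim, $|\Phi(b)-\Phi(b^*)|\le p$ gives $|b-b^*|\le p/\varphi(t)$. We also have $\mathbb E[h_{w,b}(X)X]=2\varphi(b)w$ and $\|h_{w,b}-h^*\|_{L^2}=2\sqrt p$. Bessel's inequality then gives
$$
p\ge\|\varphi(b)w-\varphi(b^*)w^*\|^2\ge\varphi(b)\varphi(b^*)\|w-w^*\|^2\ge\varphi(t)^2\|w-w^*\|^2 .
$$
Combining the two bounds proves the claim. ∎

**Lemma 3.** *Let $x_0=\varrho e$, where $\|e\|=1$ and $0\le\varrho\le R$ with $R\ge1$. Put $\Gamma=I-(1-1/\sqrt2)ee^\top$. Accept an observation $(X,Y)$ with probability $\exp\{-(\langle e,X\rangle-2\varrho)^2/2\}$, and set $\widetilde X=\Gamma^{-1}(X-x_0)$.*

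- *(i) The acceptance probability is $e^{-\varrho^2}/\sqrt2$, and given acceptance, $\widetilde X\sim N(0,I_d)$.*
- *(ii) The accepted pairs $(\widetilde X,Y)$ satisfy (1) with*
$$
\tilde w=\frac{\Gamma w^*}{\|\Gamma w^*\|},\qquad \tilde b=\frac{b^*-\langle w^*,x_0\rangle}{\|\Gamma w^*\|},\qquad \|\Gamma w^*\|\ge\frac1{\sqrt2}.
$$
*Assumption 2(a) is preserved. Assumption 2(b) is preserved with $A$ replaced by $\sqrt2e^{R^2}A$.*
- *(iii) The map*
$$
(w,b)\mapsto\frac{\big(\Gamma^{-1}w,\ b+\langle\Gamma^{-1}w,x_0\rangle\big)}{\|\Gamma^{-1}w\|}
$$
*sends $(\tilde w,\tilde b)$ to $(w^*,b^*)$. It is $CR$-Lipschitz on $\{\|w\|=1,\ |b|\le1\}$.*

*Proof.* The identity $y^2/2+(y-2\varrho)^2/2=(y-\varrho)^2+\varrho^2$ gives the acceptance probability. It also shows that the accepted $\langle e,X\rangle$ has law $N(\varrho,1/2)$. The orthogonal coordinates are unaffected, which proves (i).

Acceptance does not change the law of $Y$ given $X$. It multiplies the probability of any event by at most $\sqrt2e^{R^2}$. Substituting $X=x_0+\Gamma\widetilde X$ into (1) proves (ii).

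Part (iii) follows by substitution, using $1\le\|\Gamma^{-1}w\|\le\sqrt2$ and $\|x_0\|\le R$. ∎
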